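\documentclass[11pt,reqno]{amsart}
\usepackage[margin=80pt]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{An exact linear programming bound for lattice packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poisson summation over the Cartesian powers of a lattice extends the Cohn--Elkies bound to a hierarchy of linear programming bounds for lattice packings. We prove that this hierarchy is exact at a finite level. In $\R^n$, level $3n+1$ gives the optimal lattice packing density of every convex body, and in particular Hermite's constant. The same level gives the critical determinant of an arbitrary symmetric neighborhood of the origin, and in this generality a level linear in $n$ is necessary. The proof compares a positive definite measure with its Fourier transform by M\"obius inversion over sublattices. We also show that the weaker hierarchy which only constrains sums and differences of lattice vectors converges to the optimum.
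\end{abstract}

\maketitle

\section{Introduction}

Many bounds in discrete geometry and coding theory are certified by a single function that has prescribed signs and a non-negative Fourier transform. For sphere packings in $\R^n$ this is the linear programming bound of Cohn and Elkies \cite{CE}, the Euclidean counterpart of Delsarte's bound for codes \cite{Del}. It is sharp in dimensions $8$ and $24$ \cite{Via,CKMRV}. In general it is not: in dimensions $3$ to $6$ it exceeds the density of the best lattice \cite{Li,CDV}.

The Cohn--Elkies bound does not use that a lattice $L$ is closed under addition. This information can be brought in by applying Poisson summation to $L^k$. The certificate is then a function of $k$ vectors, and its sign is prescribed only where these vectors generate a packing. One obtains a linear program for every level $k$. The question we answer is whether these programs are complete: do they determine the optimal density of lattice packings, and does a finite level suffice?

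The second level, with the sign condition expressed through the vectors $x$, $y$ and $x\pm y$, is the lattice three-point bound of Cohn, de Laat and Salmon \cite{CLS}, who conjecture that it is sharp in dimension $4$. For unrestricted sphere packings there is a convergent semidefinite hierarchy \cite{CS}, but its limit is the optimal density of all packings and not that of lattices. We know of no earlier proof that the lattice hierarchy converges to the lattice optimum.

The finite counterpart of the question is understood. Coregliano, Jeronimo and Jones \cite{CJJ1} and Loyfer and Linial \cite{LL} introduced the corresponding hierarchies for linear codes. For codes of length $n$, they were shown to be exact at level $n$ in \cite{CJJ2}; see also \cite{CJJLL}. That proof relaxes the distance condition to a condition on the dimension and applies M\"obius inversion in the poset of subspaces. We borrow both ideas. Three further difficulties arise in Euclidean space. Lattices move in continuous families, the poset of lattices has no minimal or maximal elements, and the symmetry group $\GL_k(\Z)$ of the program is not amenable, so one cannot simply average over it.

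\subsection*{Main contributions}
Our main result, Theorem \ref{thm:main}, states that for every $k\ge 3n+1$ the $k$-th linear program attached to a symmetric open neighborhood $K$ of $0\in\R^n$ has the value $\Delta(K)^{-k}$, where $\Delta(K)$ is the critical determinant. Thus the optimal lattice packing density of a convex body is given exactly by a bound of Cohn--Elkies type in dimension $n(3n+1)$ (Corollary \ref{cor:density}).

The sign condition of this program involves all integer combinations of the $k$ vectors. In Section \ref{sec:variants} we keep only finitely many. The values still converge to the optimum, both when the level is fixed and the coefficients grow (Corollary \ref{cor:bounded}) and when the coefficients are $0,\pm1$ and the level grows (Theorem \ref{thm:pm}).

Finally, Example \ref{ex:lower} gives, for every $n\ge3$, a bounded set $K$ for which no level $k\le n-2$ is exact. So the level in Theorem \ref{thm:main} has the right order of growth.

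\subsection*{Notation}
Let $V_k=\R^{n\times k}$, with inner product $X\cdot Y=\operatorname{tr}(X^\top Y)$ and norm $\|X\|$. The group generated by the columns of $X$ is $\langle X\rangle=X\Z^k$. A \emph{lattice} $L\subset\R^n$ always has rank $n$. Its covolume is $|L|$, its dual is $L^*$, and $L^k\subset V_k$ is the set of matrices with columns in $L$. The counting measure of a discrete set $A$ is $\delta_A$.

We put $e(t)=e^{2\pi it}$ and $\widehat f(Y)=\int f(X)e(-X\cdot Y)\,dX$. On a Euclidean space of dimension $m$ we use the Gaussian $\omega_t(X)=t^{-m}e^{-\pi\|X\|^2/t^2}$, which satisfies $\widehat{\omega_t}(Y)=e^{-\pi t^2\|Y\|^2}$. A distribution $\nu$ is \emph{positive definite} if $\langle\nu,\phi*\tilde\phi\rangle\ge0$ for all $\phi\in C_c^\infty$, where $\tilde\phi(X)=\overline{\phi(-X)}$. By the Bochner--Schwartz theorem \cite[Theorem IX.10]{RS}, this holds if and only if $\nu$ is tempered and $\widehat\nu$ is a positive measure of polynomial growth. The letter $C$ denotes constants that may change from line to line.

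\section{Auxiliary functions and pseudo-lattices}

This section introduces the linear programs and their duals. Throughout the paper, $K=-K$ is an open subset of $\R^n$ that contains the open ball of some radius $\varrho>0$ around $0$. A subgroup $L\subset\R^n$ is \emph{admissible} if $L\cap K=\{0\}$. Distinct points of such a group have distance at least $\varrho$. The \emph{critical determinant} of $K$ is
\[
\Delta=\Delta(K)=\inf\{|L| : L\text{ is an admissible lattice}\}>0 .
\]
We assume that an admissible lattice exists, as is the case for bounded $K$.

\begin{definition}
A \emph{constraint set} is a closed set $S=-S\subset V_k$ that contains $0$ as an isolated point. An \emph{auxiliary function} for $S$ is a real even Schwartz function $f$ on $V_k$ with
\[
\widehat f\ge0,\qquad \widehat f(0)=1,\qquad f\le0\ \text{ on }S\setminus\{0\}.
\]
We write $\LP(S)$ for the infimum of $f(0)$ over all auxiliary functions.
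\end{definition}

We are interested in the constraint sets
\begin{align*}
S_k&=\{X\in V_k : \langle X\rangle\text{ is admissible}\},\\
S_k^{(r)}&=\{X\in V_k : Xm\notin K\setminus\{0\}\text{ for all }m\in\Z^k\text{ with }\max_i|m_i|\le r\},\qquad r=1,2,\dots
\end{align*}
The sets $S_k^{(r)}$ are closed because $K\setminus\{0\}$ is open, and they decrease to $S_k$. None of them contains a matrix with $0<\|X\|<\varrho$.

\begin{example}
Let $K$ be an open ball. Then $\LP(S_1)$ is the Cohn--Elkies program, and $\LP(S_2^{(1)})$ is the program behind the lattice three-point bound of \cite{CLS}.
\end{example}

\subsection{The dual program}

\begin{definition}
A \emph{pseudo-lattice} on a constraint set $S$ is an even positive Radon measure $\mu$ that is supported on $S$, is positive definite, and has $\mu(\{0\})=1$. Its \emph{density} is $d(\mu)=\widehat\mu(\{0\})$. For $c\ge0$, the set of pseudo-lattices on $S$ of density at least $c$ is denoted by $\mathcal F_c(S)$.
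\end{definition}

If $L$ is an admissible lattice, then Poisson summation shows that $\delta_{L^k}$ is a pseudo-lattice on $S_k$ of density $|L|^{-k}$. The absence of a duality gap for programs of this kind is known; see \cite{CLS}. We include a proof, since we also need the uniform bound in part (1).

\begin{lemma}\label{lem:dual}
Let $S\subset V_k$ be a constraint set.
\begin{enumerate}
\item There is a constant $C$, depending only on $S$, such that every pseudo-lattice on $S$ gives mass at most $C$ to every unit cube.
\item The sets $\mathcal F_c(S)$ are convex and vaguely compact.
\item $\LP(S)$ is the supremum of the densities of the pseudo-lattices on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an even $\phi\in C_c^\infty$ with $\phi\ge0$ and $\phi\neq0$ such that the support of $\varphi=\phi*\phi$ meets $S$ only in $0$. For positive definite $\nu$, the Cauchy--Schwarz inequality gives
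\begin{equation}\label{eq:CS}
|\langle\nu,\varphi(\cdot-X)\rangle|\le\langle\nu,\varphi\rangle\qquad\text{for all }X\in V_k .
\end{equation}
For a pseudo-lattice the right-hand side is $\varphi(0)$, which proves (1). The condition $d(\mu)\ge c$ says that the distribution $\mu-c$ is positive definite. Since $0$ is isolated in $S$, all conditions defining $\mathcal F_c(S)$ are convex and vaguely closed. Hence (2) follows from (1).

For an auxiliary function $f$ and a pseudo-lattice $\mu$ we have
\[
f(0)\ge\langle\mu,f\rangle=\langle\widehat\mu,\widehat f\rangle\ge d(\mu).
\]
Conversely, let $0<c<\LP(S)$. In the space of real even distributions, consider the convex cone of all differences $\nu-\lambda$, where $\nu$ is positive definite and $\lambda$ is a positive Radon measure on $S\setminus\{0\}$. Suppose that $\delta_{\{0\}}-c$ is not in its weak closure. Then some real even $f\in C_c^\infty$ is non-negative on the cone and satisfies $f(0)<c\widehat f(0)$. Testing with cosines and with point masses shows that $\widehat f\ge0$ and that $f\le0$ on $S\setminus\{0\}$. Thus $f(0)\ge0$ and $\widehat f(0)>0$, and $f/\widehat f(0)$ contradicts $c<\LP(S)$.

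So there is a net $\nu_\alpha-\lambda_\alpha\to\delta_{\{0\}}-c$. The numbers $\langle\nu_\alpha,\varphi\rangle$ converge, because $\langle\lambda_\alpha,\varphi\rangle=0$. By \eqref{eq:CS}, the measures $\lambda_\alpha$ are eventually bounded on each compact set. A universal subnet therefore converges vaguely to a positive measure $\lambda$ on $S\setminus\{0\}$. Then $\delta_{\{0\}}+\lambda-c$ is a limit of positive definite distributions, and $\delta_{\{0\}}+\lambda\in\mathcal F_c(S)$.
\end{proof}

In particular, for all $k$ and $r$,
\begin{equation}\label{eq:sound}
\LP(S_k^{(r)})\ge\LP(S_k)\ge\Delta^{-k}.
\end{equation}

\section{Exactness at level $3n+1$}\label{sec:main}

\begin{theorem}\label{thm:main}
If $k\ge3n+1$, then $\LP(S_k)=\Delta(K)^{-k}$.
\end{theorem}

The translates of a convex body $B$ by a lattice form a packing if and only if the lattice is admissible for the interior of $B-B$. This gives the following consequence.

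\begin{corollary}\label{cor:density}
Let $B\subset\R^n$ be a convex body, let $K$ be the interior of $B-B$, and let $k\ge3n+1$. Then the optimal lattice packing density of $B$ equals $\vol(B)\LP(S_k)^{1/k}$. If $K$ is the open unit ball, then Hermite's constant $\gamma_n$ equals $\LP(S_k)^{2/(nk)}$.
\end{corollary}

We first describe the plan of the proof. By scaling $K$ we may assume $\Delta=1$, and by Lemma \ref{lem:dual} we have to show that no pseudo-lattice $\mu$ on $S_k$ has density above $1$. For every lattice $L$, the Fourier transform of $\delta_{(L^*)^k}$ is $|L|^k\delta_{L^k}$. We combine these identities with signed weights $\beta(|L|)$. The weights are chosen so that every matrix on the Fourier side receives total weight at most $1$, while every matrix that generates a lattice of covolume at least $1$ receives total weight close to $1$. Pairing with $\widehat\mu$ and $\mu$ then compares the mean density of $\widehat\mu$, which is $\mu(\{0\})=1$, with $d(\mu)$. To give a meaning to the sum over a continuum of lattices, we first make $\mu$ invariant under an abelian group of shears.

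\subsection{Weights on lattices}
Let $a(m)$ be the number of sublattices of index $m$ in a lattice. By duality, it is also the number of lattices that contain a given one with index $m$. It is classical \cite[Chapter 15]{LS} that
\begin{equation}\label{eq:zeta}
Z(s):=\sum_{m\ge1}a(m)m^{-s}=\zeta(s)\zeta(s-1)\cdots\zeta(s-n+1)\qquad(s>n).
\end{equation}
We put $\sigma=n+\frac12$. The following lemma is proved at the end of this section.

\begin{lemma}\label{lem:weights}
Let $k\ge3n+1$ and $\eta>0$. There are real functions $\chi\in C_c^\infty((0,\infty))$ and $\beta$ on $(0,\infty)$ with the following properties.
\begin{enumerate}
\item The function $v^{k-\sigma}\beta(v)$ is bounded, and it vanishes for all large $v$.
\item For every lattice $M$ we have $\sum_{L\subset M}\beta(|L|)=\chi(|M|)\le1$.
\item For every lattice $M$ with $|M|\ge1$ we have $\bigl|\sum_{L\supset M}\beta(|L|)|L|^k-1\bigr|\le\eta|M|^\sigma$.
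\end{enumerate}
\end{lemma}

\subsection{The test function}
From now until the end of Section \ref{sec:poisson} we assume $\Delta=1$ and write $k=p+n$ with $p\ge2n+1$. We split matrices as $X=(X_1,X_2)\in V_p\times V_n$. A pseudo-lattice $\mu$ on $S_k$ is \emph{shear invariant} if it is invariant under the maps
\begin{equation}\label{eq:shear}
(X_1,X_2)\mapsto(X_1,\,X_2+X_1T),\qquad T\in\Z^{p\times n}.
\end{equation}
In this case $\widehat\mu$ is invariant under the adjoint maps
\begin{equation}\label{eq:dualshear}
(Y_1,Y_2)\mapsto(Y_1+Y_2T^\top,\,Y_2).
\end{equation}

We fix two even functions once and for all. The first is $G\in C_c^\infty(V_n)$, supported in $\GL_n(\R)$, with $G\ge0$ and $\int G=1$. The second is $\psi\in C_c^\infty(V_p)$ with $0\le\psi\le1=\psi(0)$ and $\widehat\psi\ge0$; a normalized convolution square of a non-negative even bump function will do. For $N,R\ge1$ put
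\[
G_N(Y_2)=N^{-n^2}G(Y_2/N),\qquad\psi_R(Y_1)=\psi(RY_1).
\]

Let $\eta>0$ and take $\chi$ and $\beta$ from Lemma \ref{lem:weights}. For $Q\in\Q^{n\times p}$ let $[Q]$ be the index of $\Z^n$ in $\Z^n+Q\Z^p$. If $Y_2$ is invertible, then the columns of $(Y_2Q,Y_2)$ generate a lattice whose dual has covolume $[Q]/|\det Y_2|$. Define
\[
h_Q(Y_2)=G_N(Y_2)\,\chi\bigl([Q]/|\det Y_2|\bigr).
\]
This function depends only on $Q$ modulo $\Z^{n\times p}$. For fixed $N$ it vanishes identically unless $[Q]$ is below some bound. As $[Q]Q$ is integral, all $Q$ with $h_Q\neq0$ have a common denominator. With $\mathcal Q=\Q^{n\times p}\cap[0,1)^{n\times p}$, our test function is the finite sum
\begin{equation}\label{eq:g}
g_{N,R}(Y_1,Y_2)=|\det Y_2|^{-p}\sum_{Q\in\mathcal Q}h_Q(Y_2)\,\psi_R(Y_1-Y_2Q).
\end{equation}
It is real, even, smooth and compactly supported. The next two propositions are proved in Section \ref{sec:poisson}.

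\begin{proposition}\label{prop:upper}
Every shear invariant pseudo-lattice $\mu$ on $S_k$ satisfies
\[
\limsup_{N\to\infty}\ \limsup_{R\to\infty}\ \langle\widehat\mu,g_{N,R}\rangle\le1 .
\]
\end{proposition}

\begin{proposition}\label{prop:lower}
There is a constant $C_0$, independent of $\eta$, such that for all sufficiently large $N$ every shear invariant pseudo-lattice $\mu$ on $S_k$ satisfies
\[
\liminf_{R\to\infty}\ \langle\mu,\widehat{g_{N,R}}\rangle\ge d(\mu)-C_0\eta .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replacing $K$ by $tK$ multiplies both sides by $t^{-nk}$, so the normalization $\Delta=1$ is harmless. Let $0<c<\LP(S_k)$. By Lemma \ref{lem:dual}, the set $\mathcal F_c(S_k)$ is non-empty, convex and compact. The shears \eqref{eq:shear} are linear, have determinant $1$, and do not change $\langle X\rangle$. They therefore act on $\mathcal F_c(S_k)$ by commuting continuous affine maps. By the Markov--Kakutani theorem these maps have a common fixed point $\mu$.

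Since $\langle\widehat\mu,g_{N,R}\rangle=\langle\mu,\widehat{g_{N,R}}\rangle$, Propositions \ref{prop:upper} and \ref{prop:lower} give $c\le d(\mu)\le1+C_0\eta$. This holds for every $\eta>0$, so $\LP(S_k)\le1$. The reverse inequality is \eqref{eq:sound}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weights}]
Let $b$ be the Dirichlet inverse of $a$, so that $\sum b(m)m^{-s}=1/Z(s)$. Comparing $1/\zeta$ with $\zeta$ in each factor of \eqref{eq:zeta} shows that $|b(m)|\le a(m)$. Since $k-n+1\ge3$, we have
\[
Z(k)\le\exp\sum_{j\ge3}(\zeta(j)-1)=e^{2-\zeta(2)}<2,\qquad\text{hence}\qquad\sum_{m\ge2}|b(m)|m^{-k}<1 .
\]
Consider the continuous function
\[
\chi_0(u)=Z(k)\sum_{m\ge1}b(m)\max(m,u)^{-k}.
\]
It equals $1$ for $u\le1$. For $1\le m<u$ we have $0\le m^{-k}-u^{-k}\le m^{-k}(1-u^{-k})$. So for $u>1$,
\[
1-\chi_0(u)=Z(k)\sum_{m<u}b(m)(m^{-k}-u^{-k})\ge Z(k)(1-u^{-k})\Bigl(1-\sum_{m\ge2}|b(m)|m^{-k}\Bigr)\ge0 .
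\]
The inequality $\max(m,u)^{-k}\le m^{-s}u^{s-k}$ with $s=n+\frac14$ shows that $u^{k-\sigma}\chi_0(u)\to0$ as $u\to\infty$. The same holds as $u\to0$. By cutting off and mollifying, we can thus approximate $\chi_0$ in the norm $\|\chi\|_*=\sup_u u^{k-\sigma}|\chi(u)|$ by functions $\chi\in C_c^\infty((0,\infty))$ with $\chi\le1$.

For any $\chi$ of finite norm define
\[
\beta_\chi(v)=\sum_{m\ge1}b(m)\chi(mv),\qquad\Psi_\chi(u)=\sum_{j\ge1}a(j)\beta_\chi(u/j)(u/j)^k .
\]
Because $\sigma>n$ and $k-\sigma>n$, these series and the multiple series below converge absolutely, and
\[
\|\beta_\chi\|_*\le Z(k-\sigma)\|\chi\|_*,\qquad|\Psi_\chi(u)|\le Z(\sigma)Z(k-\sigma)\|\chi\|_*\,u^\sigma .
\]
M\"obius inversion gives $\sum_m a(m)\beta_\chi(mu)=\chi(u)$. Hence (1) and (2) hold for each of our approximations $\chi$, with $\beta=\beta_\chi$.

The sum in (3) is $\Psi_\chi(|M|)$. By the last estimate, applied to $\chi-\chi_0$, it remains to show that $\Psi_{\chi_0}(u)=1$ for $u\ge1$. For all $w>0$,
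\[
\sum_j a(j)j^{-k}\chi_0(w/j)=Z(k)\sum_{j,m}a(j)b(m)\max(jm,w)^{-k}=Z(k)\max(1,w)^{-k}.
\]
For $u\ge1$ we conclude that
\[
\Psi_{\chi_0}(u)=u^k\sum_m b(m)\sum_j a(j)j^{-k}\chi_0(mu/j)=Z(k)\sum_m b(m)m^{-k}=1 .\qedhere
\]
\end{proof}

\section{Shear invariant pseudo-lattices and Poisson summation}\label{sec:poisson}

In this section $\mu$ is a shear invariant pseudo-lattice on $S_k$. We begin with the Fourier side, where we use that $\widehat\mu$ is a positive measure.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Fix $N$ and put
\[
D(Y_1,Y_2)=\sum_{Q\in\Q^{n\times p}}h_Q(Y_2)\,\psi_R(Y_1-Y_2Q).
\]
The matrices $Q$ that contribute have a common denominator, and $Y_2$ is confined to a compact subset of $\GL_n(\R)$. So for large $R$ at most one summand is non-zero at any point. Since $\chi\le1$ and $0\le\psi\le1$, we obtain $D(Y_1,Y_2)\le G_N(Y_2)$.

By the invariance of $\widehat\mu$ under \eqref{eq:dualshear},
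\[
\int\omega_t(Y_1)D(Y)\,d\widehat\mu=\int g_{N,R}(Y)\,|\det Y_2|^p\sum_{T\in\Z^{p\times n}}\omega_t(Y_1+Y_2T^\top)\,d\widehat\mu .
\]
The factor multiplying $g_{N,R}$ is a Riemann sum. As $t\to\infty$ it tends to $1$, uniformly on the support of $g_{N,R}$. On the other hand, for $t\ge N$ the left-hand side is at most
\begin{align*}
\int\omega_t(Y_1)G_N(Y_2)\,d\widehat\mu&=\int e^{-\pi t^2\|X_1\|^2}\,\widehat G(NX_2)\,d\mu\\
&\le1+\int_{\|X\|\ge\varrho}e^{-\pi\|NX_1\|^2}\,|\widehat G(NX_2)|\,d\mu .
\end{align*}
The last expression thus bounds $\langle\widehat\mu,g_{N,R}\rangle$ for all large $R$. It tends to $1$ as $N\to\infty$, by Lemma \ref{lem:dual}(1) and the rapid decay of the integrand.
\end{proof}

For the other side we need some notation. Let
\[
S'=\{X\in S_k:\rank X_1=n\}.
\]
For $X\in S'$ we write $U=U(X)=\langle X_1\rangle$. Both $U$ and $\langle X\rangle$ are admissible lattices, and
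\begin{equation}\label{eq:covol}
1\le|\langle X\rangle|\le|U|\le\|X_1\|^n .
\end{equation}
Let $z_R$ be the sum of $\sup_I\widehat{\psi_R}$ over all cubes $I$ of the unit grid in $V_p$ that contain a matrix of rank less than $n$. These matrices form a closed cone of Lebesgue measure zero, and $\widehat{\psi_R}(X_1)=R^{-np}\widehat\psi(X_1/R)$. Rescaling and dominated convergence show that
\begin{equation}\label{eq:zR}
z_R\to0\qquad(R\to\infty).
\end{equation}
For $R,t\ge1$ let $\pi_{R,t}$ be the restriction to $S'$ of the positive measure $\widehat{\psi_R}(X_1)\,\omega_t(X_2)\,d\mu$. The next lemma shows that little of its mass lies on sparse lattices $U$. This is where the assumption $p\ge2n+1$ is needed.

\begin{lemma}\label{lem:moment}
There is a constant $C$, depending only on $K$, $k$ and $\psi$, such that for all $R,t\ge1$,
\[
\pi_{R,t}(S')\ge d(\mu)-Cz_R\qquad\text{and}\qquad\int|U|^\sigma\,d\pi_{R,t}\le C .
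\]
\end{lemma}

\begin{proof}
Before restriction to $S'$, the measure has total mass $\int\psi_R(Y_1)\,\widehat{\omega_t}(Y_2)\,d\widehat\mu\ge d(\mu)$. By Lemma \ref{lem:dual}(1), we have $\int_{I\times V_n}\omega_t(X_2)\,d\mu\le C$ for every unit cube $I\subset V_p$. This proves the first claim.

By Hermite's reduction theorem \cite{Cas}, every lattice $U$ has a basis $B=(b_1,\dots,b_n)$ with $\prod_i\|b_i\|\le C|U|$. For $X\in S'$ we can thus write $X_1=BA$, where $A\in\Z^{n\times p}$ satisfies $A\Z^p=\Z^n$. By Cramer's rule and Hadamard's inequality, the $i$-th row of $B^{-1}$ has length at most $C/\|b_i\|$. So the $i$-th row of $A$ is a non-zero integer vector of length at most $C\|X_1\|/\|b_i\|$.

For $\ell\in\{\varrho,2\varrho,4\varrho,\dots\}^n$, let $\mathcal B_\ell$ be the set of all $B\in V_n$ with $\ell_i\le\|b_i\|<2\ell_i$ for all $i$. It is covered by $C\prod_i\ell_i^n$ unit cubes. Given $A$ as above, there is $\Gamma\in\GL_p(\Z)$ with $A\Gamma=(\mathrm{Id}_n,0)$. The image of $\mu$ under $(X_1,X_2)\mapsto(X_1\Gamma,X_2)$ is again a pseudo-lattice on $S_k$. Applying Lemma \ref{lem:dual}(1) to this image gives
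\[
\int_{\{X_1\in\mathcal B_\ell A\}}\omega_t(X_2)\,d\mu\le C\prod_i\ell_i^n,
\]
with $C$ independent of $A$.

Now let $s>0$. If $\|X_1\|\le s$ and the reduced basis lies in $\mathcal B_\ell$, then $|U|\le\prod_i2\ell_i$, and there are at most $C\prod_i(s/\ell_i)^p$ possibilities for $A$. Therefore
\[
\int_{S'\cap\{\|X_1\|\le s\}}|U|^\sigma\omega_t(X_2)\,d\mu\le Cs^{np}\sum_\ell\prod_i\ell_i^{\,\sigma+n-p}\le Cs^{np},
\]
because $\sigma+n-p\le-\frac12$. The second claim follows by taking $s=R,2R,4R,\dots$ and using the rapid decay of $\widehat\psi$.
\end{proof}

We now compute the Fourier transform of the even function \eqref{eq:g}. Integrating first over $Y_1$, we find $\widehat{g_{N,R}}(X)=\widehat{\psi_R}(X_1)F_N(X)$, where
\begin{align*}
F_N(X)&=\int\Phi(X_1,Y_2)\,e(X_2\cdot Y_2)\,dY_2,\\
\Phi(X_1,Y_2)&=|\det Y_2|^{-p}\sum_{Q\in\mathcal Q}h_Q(Y_2)\,e(X_1\cdot Y_2Q).
\end{align*}
Thus $F_N$ is a finite sum of terms $H_Q(X_2+X_1Q^\top)$ with real Schwartz functions $H_Q$. By Lemma \ref{lem:dual}(1) there is a constant $C_N$ with
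\begin{equation}\label{eq:tube}
\int_{I\times V_n}|F_N|\,d\mu\le C_N\qquad\text{for every unit cube }I\subset V_p .
\end{equation}
The orbit of $X\in S'$ under the shears is $\{X_1\}\times(X_2+U^n)$. We consider the normalized sum of $F_N$ over this orbit,
\[
P_N(X)=|U|^n\sum_{W\in U^n}F_N(X_1,X_2+W).
\]

\begin{lemma}\label{lem:orbit}
If $N$ is sufficiently large, then $|P_N(X)-1|\le2\eta|U|^\sigma$ for all $X\in S'$.
\end{lemma}

\begin{proof}
Poisson summation gives
\[
P_N(X)=\sum_{Y_2\in(U^*)^n}\Phi(X_1,Y_2)\,e(X_2\cdot Y_2).
\]
Only invertible $Y_2$ contribute. Fix one and put $M=\langle Y_2\rangle\subset U^*$. As $Q$ runs through $\mathcal Q$, the matrix $Y_1=Y_2Q$ runs through a set of representatives of $(\Q M)^p/M^p$. A lattice $L$ is contained in $\langle(Y_1,Y_2)\rangle^*$ if and only if $(Y_1,Y_2)\in(L^*)^k$. So Lemma \ref{lem:weights}(2) yields
\[
\Phi(X_1,Y_2)=\frac{G_N(Y_2)}{|M|^p}\sum_{L:\,L^*\supset M}\beta(|L|)\sum_{Y_1\in(L^*)^p/M^p}e(X_1\cdot Y_1).
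\]
The outer sum is finite, because $\beta$ vanishes for large arguments. The inner sum is the sum of a character over a group of order $(|L||M|)^p$, and this character is trivial if and only if $U\subset L$. Substituting, we arrive at
\begin{equation}\label{eq:P}
P_N(X)=\sum_{L\supset U}\beta(|L|)\,|L|^k\,\theta_N(L,X_2),
\end{equation}
where, by another application of Poisson summation,
\begin{equation}\label{eq:theta}
\theta_N(L,X_2):=|L|^{-n}\sum_{Y_2\in(L^*)^n}G_N(Y_2)\,e(X_2\cdot Y_2)=\sum_{W\in L^n}\widehat G\bigl(N(X_2-W)\bigr).
\end{equation}

We claim that $|\theta_N(L,X_2)|\le\theta_N(L,0)\le C$ for all $N$ and all lattices $L$. Indeed, if $(L^*)^n$ meets the support of $G_N$, then $L^*$ contains $n$ independent vectors of length $O(N)$. Its Voronoi cell then has diameter $O(N)$ and volume $1/|L|$. So $L^*$ has $O(N^n|L|)$ points in a ball of radius $O(N)$, and the claim follows. Moreover, Lemma \ref{lem:weights}(1) gives
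\begin{equation}\label{eq:index}
\sum_{L\supset U,\ [L:U]=m}|\beta(|L|)|\,|L|^k\le C_\beta\,a(m)m^{-\sigma}|U|^\sigma ,
\end{equation}
which is summable over $m$. These two bounds justify the change in the order of summation in \eqref{eq:P}.

Let $\theta(L,X_2)$ be $1$ if $X_2\in L^n$ and $0$ otherwise. If we replace $\theta_N$ by $\theta$ in \eqref{eq:P}, we obtain $\sum_{L\supset\langle X\rangle}\beta(|L|)|L|^k$. By Lemma \ref{lem:weights}(3) and \eqref{eq:covol}, this differs from $1$ by at most $\eta|U|^\sigma$.

It remains to bound the error of the replacement. By \eqref{eq:index} there is an integer $J$, independent of $N$ and $X$, such that the lattices with $[L:U]>J$ contribute an error of at most $\frac\eta2|U|^\sigma$. If $[L:U]\le J$, then $L\subset\frac1{J!}\langle X\rangle$. All matrices $X_2-W$ in \eqref{eq:theta} then lie in the group $\frac1{J!}\langle X\rangle^n$, whose distinct points have distance at least $\varrho/J!$. Since $\widehat G$ decays rapidly and $\widehat G(0)=1$, it follows that $\theta_N(L,X_2)-\theta(L,X_2)\to0$ as $N\to\infty$, uniformly in $X\in S'$ and in these $L$. By \eqref{eq:index}, for large $N$ they also contribute an error of at most $\frac\eta2|U|^\sigma$.
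\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Fix $N$ as in Lemma \ref{lem:orbit}. By \eqref{eq:tube}, the set $S_k\setminus S'$ contributes at most $C_Nz_R$ in absolute value to $\langle\mu,\widehat{g_{N,R}}\rangle$.

Split $S'$ into countably many shear invariant Borel sets according to the group $\Z^p\cap\ker X_1$. On each of these sets all points have the same stabilizer, so a countable quotient of $\Z^{p\times n}$ acts freely and preserves $\mu$. The factor $\widehat{\psi_R}(X_1)|U|^n$ is invariant. We may therefore move a sum over the orbit from $\omega_t$ to $F_N$:
\begin{equation}\label{eq:transport}
\int_{S'}\widehat{\psi_R}(X_1)F_N(X)\,|U|^n\sum_{W\in U^n}\omega_t(X_2+W)\,d\mu=\int P_N\,d\pi_{R,t}.
\end{equation}
To see that the integrals converge absolutely, note that $U^n$ is $\varrho$-separated. By \eqref{eq:covol} we thus have
\[
|U|^n\sum_{W\in U^n}\omega_t(X_2+W)\le C\|X_1\|^{n^2}\qquad(t\ge1),
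\]
and $\|X_1\|^{n^2}\widehat{\psi_R}(X_1)|F_N(X)|$ is $\mu$-integrable by \eqref{eq:tube}. The left-hand side of the last display tends to $1$ as $t\to\infty$. Dominated convergence in \eqref{eq:transport}, followed by Lemmas \ref{lem:orbit} and \ref{lem:moment}, gives
\[
\int_{S'}\widehat{g_{N,R}}\,d\mu=\lim_{t\to\infty}\int P_N\,d\pi_{R,t}\ge d(\mu)-Cz_R-2C\eta .
\]
Here $C$ is the constant of Lemma \ref{lem:moment}, which does not depend on $\eta$. The proposition now follows from \eqref{eq:zR}.
\end{proof}

\section{Two variants of Theorem \ref{thm:main}}\label{sec:variants}

We now turn to the sets $S_k^{(r)}$, which are defined by finitely many integer combinations of the columns. We no longer assume $\Delta=1$.

\subsection{Fixed level and growing coefficients}

\begin{corollary}\label{cor:bounded}
If $k\ge3n+1$, then $\LP(S_k^{(r)})\to\Delta^{-k}$ as $r\to\infty$.
\end{corollary}

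\begin{proof}
Let $c>\Delta^{-k}$. The compact sets $\mathcal F_c(S_k^{(r)})$ decrease to $\mathcal F_c(S_k)$, which is empty by Theorem \ref{thm:main}. So they are empty for large $r$, and then $\LP(S_k^{(r)})\le c$ by Lemma \ref{lem:dual}(3). The lower bound is \eqref{eq:sound}.
\end{proof}

\subsection{Coefficients $0,\pm1$ and growing level}
The sets $S_k^{(1)}$ need not be invariant under shears, so we use a counting argument instead. When $k$ is large, most columns of a matrix in $S_k^{(1)}$ with bounded columns are repeated many times, and repetition produces large coefficients.

\begin{theorem}\label{thm:pm}
We have $\LP(S_k^{(1)})^{1/k}\to1/\Delta$ as $k\to\infty$.
\end{theorem}

\begin{proof}
By \eqref{eq:sound} only the upper bound is needed. Let $\varphi\in C_c^\infty(\R^n)$ be even, with $\varphi\ge0$, $\widehat\varphi\ge0$ and $\int\varphi=1$. Every pseudo-lattice $\mu$ on $S_k^{(1)}$ satisfies
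\begin{equation}\label{eq:product}
d(\mu)\le\int\varphi(x_1)\cdots\varphi(x_k)\,d\mu ,
\end{equation}
where $x_1,\dots,x_k$ are the columns of $X$. Distinct columns of a matrix in $S_k^{(1)}$ have distance at least $\varrho$. So at most $D$ distinct columns lie in $\supp\varphi$, where $D$ does not depend on $k$.

For a partition of $\{1,\dots,k\}$ into $j\le D$ blocks, let $E\cong V_j$ be the space of matrices whose columns are constant on each block. The restriction of $\mu$ to $E$ is the limit as $t\to\infty$ of the positive definite measures $e^{-t\operatorname{dist}(X,E)^2}\,d\mu$. Testing with functions that factor over $E\oplus E^\perp$ shows that it is positive definite on $E$. Hence it is a pseudo-lattice on $S_j^{(1)}$. By Lemma \ref{lem:dual}(1), its mass on $(\supp\varphi)^j$ is bounded independently of $k$ and of the partition. We sort the matrices in \eqref{eq:product} by their pattern of equal columns, and the patterns by their block sizes. This gives
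\[
d(\mu)\le Ck^D\sup\binom{k}{k_1,\dots,k_j}\varphi(y_1)^{k_1}\cdots\varphi(y_j)^{k_j},
\]
where the supremum is over all matrices in $S_k^{(1)}$ with distinct columns $y_1,\dots,y_j\in\supp\varphi$ of multiplicities $k_1,\dots,k_j$.

Let $M_r\ge\varphi(0)>0$ be the supremum of $\varphi(y_1)+\dots+\varphi(y_j)$ over all $j\le D$ and all matrices in $S_j^{(r)}$ with pairwise distinct columns $y_i\in\supp\varphi$. In the supremum above, the columns $y_i$ with $k_i\ge r$ form such a matrix, and the remaining multiplicities add up to at most $Dr$. The multinomial theorem therefore gives $d(\mu)\le C_rk^{D+Dr}M_r^k$, with $C_r$ independent of $k$ and $\mu$. By Lemma \ref{lem:dual}(3), the upper limit of $\LP(S_k^{(1)})^{1/k}$ is at most $M_r$ for every $r$. The matrices that define $M_r$ form decreasing compact sets, so
\begin{equation}\label{eq:sup}
\limsup_{k\to\infty}\LP(S_k^{(1)})^{1/k}\le\lim_{r\to\infty}M_r\le\sup_L\sum_{x\in L}\varphi(x),
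\end{equation}
where $L$ runs over all admissible subgroups.

Finally, we apply \eqref{eq:sup} to $R^{-n}\varphi(x/R)$ for large $R$. If $L$ contains $n$ independent vectors of length at most $\sqrt R$, then the sum over $L$ is a Riemann sum and equals $(1+O(R^{-1/2}))/|L|$. Otherwise, the points of $L$ in any ball of diameter $\sqrt R$ lie in an affine hyperplane. There are $O(R^{(n-1)/2})$ of them, and the sum is $O(R^{-1/2})$. Both estimates are uniform in $L$, so the right-hand side of \eqref{eq:sup} is at most $1/\Delta+O(R^{-1/2})$.
\end{proof}

\section{Sets that require level $n-1$}

We show that the level in Theorem \ref{thm:main} cannot be made sublinear in $n$. The obstruction appears when there are so many optimal lattices that the powers of their duals cover the power of a finer lattice.

\begin{example}\label{ex:lower}
For every $n\ge3$ there is a bounded symmetric open neighborhood $K$ of $0\in\R^n$ such that $\LP(S_k)>\Delta(K)^{-k}$ for all $k\le n-2$.
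\end{example}

\begin{proof}
Let $q$ be a prime with $2^q>q^{2n}$. Select each one-dimensional subspace of $\F_q^n$ independently with probability $\frac12$. There are at most $q^{2n}$ two-dimensional subspaces, and each contains $q+1$ one-dimensional ones. So for some outcome, every two-dimensional subspace contains both a selected and an unselected one. Let $L_1,\dots,L_m\subset\Z^n$ be the preimages of the selected subspaces, and put
\[
K'=\{0\}\cup\bigl(\R^n\setminus(L_1\cup\dots\cup L_m)\bigr).
\]
A lattice that is admissible for $K'$ lies in $\Z^n$, and its reduction modulo $q$ has dimension at most one. Hence $\Delta(K')=q^{n-1}=|L_i|$.

For $k\le n-2$ and $\varepsilon=1/m$ consider
\[
\mu=\frac{1+\varepsilon}{m}\sum_{i=1}^m\delta_{L_i^k}-\varepsilon\,\delta_{(q\Z^n)^k}.
\]
Every $L_i$ contains $q\Z^n$, so $\mu$ is a positive measure with $\mu(\{0\})=1$. Its Fourier transform is
\[
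\widehat\mu=\frac{1+\varepsilon}{m}\,q^{-(n-1)k}\sum_{i=1}^m\delta_{(L_i^*)^k}-\varepsilon q^{-nk}\,\delta_{(q^{-1}\Z^n)^k}.
\]
The vectors of $\F_q^n$ orthogonal to $k$ given vectors form a space of dimension at least two, which contains a selected subspace. Thus every point of $(q^{-1}\Z^n)^k$ lies in some $(L_i^*)^k$, and $\widehat\mu\ge0$. So $\mu$ is a pseudo-lattice for $K'$, of density
\[
(1+\varepsilon)q^{-(n-1)k}-\varepsilon q^{-nk}>\Delta(K')^{-k}.
\]

Let $K$ be the intersection of $K'$ with the open ball of radius $R$ around $0$. Then $\mu$ is also a pseudo-lattice for $K$. By Mahler's compactness theorem \cite{Cas}, $\Delta(K)\to\Delta(K')$ as $R\to\infty$. For large $R$ the claim follows from Lemma \ref{lem:dual}(3).
\end{proof}

\section{Conclusion and open questions}

Every valid strict upper bound on the lattice packing density of a convex body in $\R^n$ can be certified by one auxiliary function of $3n+1$ vectors. For general sets $K$, the least level from which the hierarchy is always exact lies between $n-1$ and $3n+1$. It would be good to know this number. The sets in Example \ref{ex:lower} are not convex, and for balls a much lower level might suffice. In particular, our results do not decide the conjecture of \cite{CLS} on the second level in dimension $4$.

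The auxiliary functions come from a separation argument, and the weights in our proof are normalized by the unknown number $\Delta(K)$. The theorem therefore gives no new numerical bound on Hermite's constant. It remains to construct good auxiliary functions of higher level explicitly, and to decide whether the infimum defining $\LP(S_k)$ is attained for large $k$, as it is at level one for balls in dimensions $8$ and $24$. One may also ask whether the linear programming bounds for energy have an analogous hierarchy that determines the minimal energy of lattices at a finite level.

\begin{thebibliography}{99}

\bibitem{Cas} J. W. S. Cassels, \emph{An Introduction to the Geometry of Numbers}, Springer, 1959.

\bibitem{CE} H. Cohn and N. Elkies, New upper bounds on sphere packings I, \emph{Ann. of Math.} 157 (2003), 689--714.

\bibitem{CKMRV} H. Cohn, A. Kumar, S. D. Miller, D. Radchenko and M. Viazovska, The sphere packing problem in dimension 24, \emph{Ann. of Math.} 185 (2017), 1017--1033.

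\bibitem{CLS} H. Cohn, D. de Laat and A. Salmon, Three-point bounds for sphere packing, arXiv:2206.15373.

\bibitem{CS} H. Cohn and A. Salmon, Sphere packing bounds via rescaling, arXiv:2108.10936.

\bibitem{CJJ1} L. N. Coregliano, F. G. Jeronimo and C. Jones, A complete linear programming hierarchy for linear codes, \emph{Proc. ITCS} 2022.

\bibitem{CJJ2} L. N. Coregliano, F. G. Jeronimo and C. Jones, Exact completeness of LP hierarchies for linear codes, \emph{Proc. ITCS} 2023.

\bibitem{CJJLL} L. N. Coregliano, F. G. Jeronimo, C. Jones, N. Linial and E. Loyfer, Higher-order Delsarte dual LPs: lifting, constructions and completeness, preprint, 2025.

\bibitem{CDV} M. de Courcy-Ireland, M. Dostert and M. Viazovska, Six-dimensional sphere packing and linear programming, \emph{Math. Comp.} 93 (2024).

\bibitem{Del} P. Delsarte, An algebraic approach to the association schemes of coding theory, \emph{Philips Res. Rep. Suppl.} 10 (1973).

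\bibitem{Li} R. Li, Dual linear programming bounds for sphere packing via discrete reductions, arXiv:2206.09876.

\bibitem{LL} E. Loyfer and N. Linial, New LP-based upper bounds in the rate-vs.-distance problem for binary linear codes, \emph{IEEE Trans. Inform. Theory} 69 (2023).

\bibitem{LS} A. Lubotzky and D. Segal, \emph{Subgroup Growth}, Birkh\"auser, 2003.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics II}, Academic Press, 1975.

\bibitem{Via} M. Viazovska, The sphere packing problem in dimension 8, \emph{Ann. of Math.} 185 (2017), 991--1015.

\end{thebibliography}

\end{document}
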